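# Population-level correlations with unknown marginals: Sharp detection limits for gravitational-wave astronomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational-wave catalogs are searched for dependence between parameters that are strongly degenerate in each event. In the Gaussian model of Owen, Toubiana, and Gerosa, this degeneracy widens the uncertainty on the population correlation coefficient by a bounded factor, and wrong marginal distributions do little harm. We keep their measurement model, let the population be arbitrary, and determine up to constants the weakest dependence that any analysis can establish. For $N$ events with equal errors and single-event correlation $\rho$, this threshold falls as $N^{-\gamma}$ times an explicit logarithm. Here $\gamma=\min\{\tfrac12-\tfrac{\rho^2}{2(1+\tau)},\,1-|\rho|\}$, and $\tau$ measures the smoothness of the marginals. With known marginals, the exponent $1/2$ is attained for every $\rho$. The loss occurs because unresolved structure in the marginals can imitate a resolved dependence. An explicit test reaches the threshold and controls false positives for every catalog size, all marginals, and waveform biases of bounded mean size. For event-dependent errors, we find the optimal sensitivity at each wavevector.

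## I. INTRODUCTION

Hierarchical analyses of gravitational-wave (GW) catalogs now ask how binary parameters depend on one another. The answers bear on formation channels and on tests of general relativity [1]. The best-known example involves the mass ratio and the effective spin. It was first reported as a trend in the mean spin [2], while later data point to a change in the width of the spin distribution [3]. Copula [4] and nonparametric [5] models are used to look for dependence of more general shape. These two parameters are also strongly degenerate in each event [6].

Owen, Toubiana, and Gerosa [7] studied the effect of such a degeneracy with a bivariate Gaussian model. They found that it widens the posterior on the population correlation coefficient, that waveform biases can pass for a correlation, and that non-Gaussian marginals have little effect. They cautioned that the last finding may reflect the simplicity of the model. Miller et al. [8] have since proved that, without selection effects, a Gaussian model recovers the mean and width of any population.

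Those results concern the first two moments. General dependence between noisy variables can be tested by permutation when the two errors are independent [9–11]. This fails when the errors are correlated [10], which is the GW case. We know of no earlier sharp detection limits for that case.

In this paper we derive such limits, allowing for statistical fluctuations, waveform biases, and unknown marginals together. The main result is Eq. (16). It shows that a single-event degeneracy changes the *power of $N$* at which dependence can be established.

Several of our tools are standard. We measure dependence with characteristic functions [12] and estimate them as in Ref. [13]. Our lower bounds compare two populations that differ by an oscillation, as is usual in deconvolution [14]. The mechanism we find resembles the moiré effect used in structured-illumination microscopy [15].

Section II sets up the model and derives two general bounds. Section III applies them without mismodeling, with waveform biases, and with unknown marginals. Section IV discusses the implications. All numbers are evaluations of closed-form expressions.

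## II. MODEL SETUP

### A. Single-event parameter estimation

The source parameters $\theta=(\theta_1,\theta_2)$ follow an arbitrary distribution $\pi$. The maximum-likelihood point of event $n=1,\dots,N$ is

$$y_n=\theta_n+b_n+\epsilon_n,\qquad \epsilon_n\sim\mathcal N(0,\Sigma_n).\tag{1}$$

The covariances $\Sigma_n$ are known, positive definite, and independent of the source parameters. The pairs $(\theta_n,b_n)$ are identically distributed, and independent of one another and of the noise. As in Ref. [7], we omit selection effects.

The waveform bias $b$ may depend in any way on $\theta$ and on hidden parameters. We assume only that $\mathbb E|b_i|\le\bar b$ for both components, with $\bar b$ known. This covers all the bias prescriptions of Ref. [7].

We speak of *equal errors* when all $\Sigma_n$ equal one matrix $\Sigma$, as in Ref. [7]. Unless stated otherwise, we then choose units with $\Sigma_{11}=\Sigma_{22}=1$ and write

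$$\rho=\Sigma_{12},\qquad Q(k)=k^T\Sigma k,\qquad L=\ln N,\qquad \ell=\sqrt L .$$

Reversing the sign of $\theta_2$ lets us take $\rho\ge0$ in derivations.

### B. Hierarchical inference

Let $F(k)=\mathbb E\,e^{ik\cdot\theta}$ be the characteristic function of the population. For any function $f$ of the wavevector $k$, write $f_1(k)=f(k_1,0)$ and $f_2(k)=f(0,k_2)$. The parameters are independent exactly when $D=F-F_1F_2$ vanishes. We measure their dependence by

$$\Delta=\|D\|,\qquad \|f\|^2=\int|f|^2\,d\nu,\tag{2}$$

where $\nu$ is a probability distribution of wavevectors with finite variance. We use two choices.

- A *targeted search* puts $\nu$ on a single wavevector.
- A *blind search*, for equal errors, uses $d\nu=\pi^{-1}\sqrt{1-\rho^2}\,e^{-Q}d^2k$.

In the blind search, Parseval's theorem gives

$$\Delta^2=4\pi\sqrt{1-\rho^2}\int(p-p_\otimes)^2\,d^2y.\tag{3}$$

Here $p$ is the density of unbiased data, and $p_\otimes$ is the density that would result if the population were replaced by the product of its marginals. Thus $\Delta$ is the imprint of the dependence on the data. For a weakly correlated Gaussian population, it is proportional to the magnitude of the correlation coefficient.

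The effective number of events at wavevector $k$, and the corresponding noise level, are

$$M(k)=\sum_n e^{-k^T\Sigma_nk},\qquad \eta(k)=\min\{1,M(k)^{-1/2}\}.\tag{4}$$

With $w_n=e^{-k^T\Sigma_nk/2}$, we use the estimator

$$\hat F(k)=\frac1{M(k)}\sum_n w_n\,e^{ik\cdot y_n}\tag{5}$$

where $M\ge1$, and set $\hat F=0$ elsewhere. Let $F^b$ be the characteristic function of $\theta+b$, and let $\delta=\hat F-F^b$. Then

$$\mathbb E|\delta|^2\le\eta^2,\qquad \mathbb E|\delta|^4\le4\eta^4.\tag{6}$$

For $M<1$ this follows from $|F^b|\le1$. Otherwise $\delta=M^{-1}\sum_n w_n\xi_n$, where the $\xi_n$ are independent and centered, with $|\xi_n|\le2$ and $\mathbb E|\xi_n|^2\le1$. The second moment of the sum is at most $\sum w_n^2=M$. Its fourth moment is at most $4\sum w_n^4+3\sum_{n\ne m}w_n^2w_m^2\le4M^2$.

The bias obeys $|F^b-F|\le\mathbb E|k\cdot b|\le\bar b(|k_1|+|k_2|)$. Characteristic functions are bounded by one, so $D^b=F^b-F_1^bF_2^b$ satisfies

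$$\|D^b-D\|\le B\equiv2\bar b\,\big\||k_1|+|k_2|\big\|.\tag{7}$$

### C. Quantifying false measurements

By an *analysis* we mean any rule that decides whether to claim dependence. This includes rules based on credible intervals or Bayes factors. Fix $0<\alpha<1/2$. An analysis is *valid* if its false-positive probability is at most $\alpha$ for every independent population and every allowed bias.

Given a class of populations, the threshold $\Delta_{\min}$ is the infimum of the values $\varepsilon$ with the following property. Some valid analysis detects every member of the class that has $\Delta\ge\varepsilon$, with probability at least $1-\alpha$, under every allowed bias. The next two results bound $\Delta_{\min}$ from above and below.

Define $t=3/\sqrt\alpha$, $J=\|\eta_1\eta_2\|$, and

$$R[F]=\|\eta\|+\|\eta_1F_2\|+\|F_1\eta_2\|+J.\tag{8}$$

**Result 1 (a valid test).** *Claim dependence when*

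$$\hat\Delta\equiv\|\hat F-\hat F_1\hat F_2\|>tR[\hat F]+2t^2J+B.\tag{9}$$

*This analysis is valid for every $N$, every set of $\Sigma_n$, and every $\nu$. It detects with probability at least $1-\alpha$ whenever $\Delta>45(R[F]+B)/\alpha$.*

*Proof.* Equation (6) and the Cauchy–Schwarz inequality give $\mathbb E|\delta_1\delta_2|^2\le4\eta_1^2\eta_2^2$. Apply Markov's inequality to the squared norms. With probability at least $1-9/t^2=1-\alpha$, all of the following hold:

$$\|\delta\|\le t\|\eta\|,\qquad \|\delta_1F^b_2\|\le t\|\eta_1F^b_2\|,\qquad \|F^b_1\delta_2\|\le t\|F^b_1\eta_2\|,$$

$$\|\eta_1\delta_2\|\le tJ,\qquad \|\delta_1\eta_2\|\le tJ,\qquad \|\delta_1\delta_2\|\le tJ .$$

We have $\hat F-\hat F_1\hat F_2=D^b+\delta-\delta_1F_2^b-F_1^b\delta_2-\delta_1\delta_2$. These bounds and Eq. (7) therefore imply

$$|\hat\Delta-\Delta|\le tR[F^b]+B,\qquad |R[\hat F]-R[F^b]|\le2tJ .$$

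If $\Delta=0$, it follows that Eq. (9) fails, which proves validity.

In general, the right side of Eq. (9) is at most $(t+4t^2)R[F^b]+B$. Also $R[F^b]\le R[F]+B$, because $\eta\le1$. Equation (9) thus holds once $\Delta>(2t+4t^2)(R[F]+B)+2B$. Since $t>3$, this expression is at most $5t^2(R[F]+B)$. ∎

For the lower bound, let $g_w$ be the centered Gaussian density of variance $w$, with $g_0$ a point mass. Take the reference population $\pi_0=g_w(\theta_1)g_w(\theta_2)$, and denote its data density by $p_0$ and its averages by $\mathbb E_0$.

With $\pi_0$ as prior, the posterior of event $n$ is Gaussian, with mean $\mu(y)$ and covariance $P_n=(\Sigma_n^{-1}+I/w)^{-1}$. Hence

$$\mathbb E_0[e^{iq\cdot\theta}\,|\,y]=e^{-q^TP_nq/2}\,e^{iq\cdot\mu(y)}.\tag{10}$$

A population $f\pi_0$ has data density $p_0\,\mathbb E_0[f|y]$. We fix the constant $A<1/10$ by $96A^2=\ln[1+(1-2\alpha)^2]$.

**Result 2 (mimics).** *Let $\pi_{\rm ind}\ge\pi_0/3$ be an independent population, and let*

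$$\pi_{\rm dep}=\pi_{\rm ind}-\pi_0\sum_{j=1}^2c_j\sin(q_j\cdot\theta),\qquad |c_1|+|c_2|\le\tfrac13 .$$

*Suppose that*

$$X\equiv\sum_{j,n}c_j^2\,e^{-q_j^TP_nq_j}\le16A^2.\tag{11}$$

*Then no valid analysis detects $\pi_{\rm dep}$ with probability above $1/2$.*

*Proof.* The subtracted term is odd and is bounded by $\pi_0/3$, so $\pi_{\rm dep}$ is a probability distribution. Take zero bias. By Eq. (10) and $p_{\rm ind}\ge p_0/3$,

$$\chi_n^2\equiv\int\frac{(p_{\rm dep}-p_{\rm ind})^2}{p_{\rm ind}}\,d^2y\le6\sum_jc_j^2e^{-q_j^TP_nq_j}.$$

For the whole catalog, $1+\chi^2=\prod_n(1+\chi_n^2)\le e^{6X}$. By the Cauchy–Schwarz inequality, the probabilities of any outcome under the two populations differ by at most $\tfrac12\sqrt{\chi^2}\le\tfrac12-\alpha$. ∎

## III. RESULTS

### A. No mismodeling

We first record two baselines, with equal errors and no bias.

Consider the correlation coefficient, in the units of Ref. [7], where the population variances are one and the single-event errors are $\sigma$. For independent centered marginals, the four terms of $(\theta_1+\epsilon_1)(\theta_2+\epsilon_2)$ are uncorrelated. The estimator of Ref. [7] therefore has asymptotic variance

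$$\frac{(1+\sigma^2)^2+\rho^2\sigma^4}{N}.\tag{12}$$

This elementary formula holds whatever the shape of the marginals. The degeneracy inflates the uncertainty by less than a factor of $\sqrt2$.

Next consider a blind search with *known* marginals. The statistic $\|\hat F-F_1F_2\|$ estimates $\Delta$ with root-mean-square error at most $\|\eta\|$. Under $\nu$, the variable $Q$ is exponentially distributed with unit mean, so

$$\|\eta\|^2=\int_0^\infty\min\{1,e^{Q}/N\}\,e^{-Q}\,dQ=\frac{1+L}{N}.\tag{13}$$

This does not depend on $\rho$. General dependence is then nearly as easy to detect as a linear trend.

### B. Mismodeling at the single-event level

In a blind search $\|k_i\|^2=1/[2(1-\rho^2)]$, so

$$B\le\bar b\sqrt{8/(1-\rho^2)}.\tag{14}$$

The allowance $B$ in Eq. (9) removes the waveform-induced false positives found in Ref. [7]. No valid analysis can avoid a loss of order $\bar b$, as the following example shows.

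Let $\bar b\le1$, fix $v\ge1$, and take $\theta\sim\mathcal N(0,vI)$. Add the allowed bias $b=(0,\lambda\theta_1)$ with $\lambda=\bar b/\sqrt v$. The data are distributed exactly as those of an unbiased Gaussian population with variances $v$ and $v(1+\lambda^2)$ and covariance $\lambda v$. A valid analysis detects that population with probability at most $\alpha$.

For this population $D=F_1F_2(e^{-\lambda vk_1k_2}-1)$. On the square $\tfrac12\le k_1,-k_2\le1$ we have $|D|\ge e^{-3v/2}\lambda v/4$. Hence $\Delta\ge c\,\bar b$, with $c>0$ depending only on $v$ and $\rho$.

### C. Mismodeling at the population level

We now leave the marginals unknown. The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

#### 1. Targeted search

**Result 3.** *Let $\bar b=0$, and fix a wavevector with $k_1k_2\ne0$. Consider the populations with $|F_i(k)|\le h_i$, where $0<h_i\le1$. For every $N$ and every set of $\Sigma_n$,*

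$$\Delta_{\min}\asymp\eta+\eta_1h_2+h_1\eta_2+\eta_1\eta_2,\tag{15}$$

*with constants that depend only on $\alpha$.*

*Proof.* Result 1 gives the upper bound. For the lower bound we apply Result 2 twice and let $w\to\infty$. In this limit $P_n\to\Sigma_n$, and the characteristic function of $\pi_0$ times a trigonometric polynomial tends to the corresponding Fourier coefficient.

First take $\pi_{\rm ind}=\pi_0$ and $\pi_{\rm dep}=\pi_0[1-A\eta\sin(k\cdot\theta)]$. Then $X\to A^2\eta^2M\le A^2$. For $\pi_{\rm dep}$ we have $F_i\to0$ and $|D|\to A\eta/2$.

Next take

$$\pi_{\rm ind}=\pi_0\prod_{i=1}^2\big[1+A(h_i+\eta_i)\sin k_i\theta_i\big],\qquad \pi_{\rm dep}=\pi_{\rm ind}-A\pi_0\sum_{i=1}^2\eta_i\sin k_i\theta_i .$$

The limit of $X$ is at most $2A^2$. For $\pi_{\rm dep}$ we have $F_j\to iAh_j/2$ and $F\to-A^2(h_1+\eta_1)(h_2+\eta_2)/4$. Therefore

$$|D|\to\tfrac14A^2(\eta_1h_2+h_1\eta_2+\eta_1\eta_2).$$

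For large $w$, both populations $\pi_{\rm dep}$ belong to the class and satisfy Eq. (11). ∎

Equation (15) is a sensitivity curve for population-level dependence. Its first term is the noise in the joint distribution, and the others come from the unknown marginals.

With uncorrelated errors, $\eta_i\le\eta$ and the extra terms are harmless. With a degeneracy, a pattern that varies across the narrow direction of the error ellipse is measured better than either marginal. For equal errors, with $k_2=-\rho k_1$ and $k_1^2\le L$, we find $\eta_1/\eta=e^{\rho^2k_1^2/2}$.

Loud events reduce this penalty. Let $\Sigma_n=\Sigma/\varrho_n^2$, where the signal-to-noise ratio in units of the detection threshold has the Euclidean density $3\varrho^{-4}$ for $\varrho\ge1$ [16]. At fixed $k$, $M/N$ tends to $m(Q)$, where

$$m(x)=\tfrac32x^{-3/2}\int_0^x\sqrt u\,e^{-u}\,du .$$

The function $m$ decreases, $x^{3/2}m(x)$ increases to a finite limit, and $Q\ge(1-\rho^2)k_1^2$. The limit of $\eta_1/\eta$ is therefore at most $(1-\rho^2)^{-3/4}$. It approaches this value for large $k_1$ along $k_2=-\rho k_1$. The factor is $3.5$ for $|\rho|=0.9$ and $19$ for $|\rho|=0.99$.

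#### 2. Blind search

We return to equal errors, and consider populations whose marginals obey $|F_i|\le e^{-\tau k_i^2/2}$. This holds if each marginal is a mixture of Gaussians of variance at least $\tau$. The Gaussian population of Ref. [7] has $\tau=1/\sigma^2$, while $\tau=0$ imposes no restriction. Validity is still required for all independent populations.

**Result 4.** *Let $0<|\rho|<1$, $\tau\ge0$, and $0\le\bar b\le1$. Set $\beta=1-\rho^2/(1+\tau)$. For all sufficiently large $N$,*

$$\boxed{\;\Delta_{\min}\asymp\frac{N^{-\beta/2}}{(\ln N)^{1/4}}+\frac{N^{-(1-|\rho|)}}{(\ln N)^{1/2}}+\bar b\;}\tag{16}$$

*with constants that depend only on $\alpha$, $\rho$, and $\tau$. The test of Eq. (9) attains this threshold without knowledge of $\tau$.*

*Proof of the upper bound.* Below, $C$ and $c$ denote positive constants that depend only on $\alpha$, $\rho$, and $\tau$. By Result 1 and Eq. (14), it suffices to bound the terms of $R[F]$. Since $\beta<1$, Eq. (13) gives $\|\eta\|^2\le CN^{-\beta}/\ell$.

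For the two mixed terms, use $\eta_1^2=\min\{1,e^{k_1^2-L}\}$ and

$$Q+\tau k_2^2=\beta k_1^2+(1+\tau)\Big(k_2+\frac{\rho k_1}{1+\tau}\Big)^2.\tag{17}$$

Integrating over $k_2$ gives

$$\|\eta_1F_2\|^2\le C\Big[e^{-L}\!\int_0^\ell e^{(1-\beta)x^2}dx+\int_\ell^\infty e^{-\beta x^2}dx\Big]\le\frac{C\,N^{-\beta}}{\beta(1-\beta)\,\ell}.$$

The last step replaces $x^2$ by $\ell x$, which increases both integrands. The same bound holds for $\|F_1\eta_2\|^2$.

For $J$, let $K_i=\max\{|k_i|,\ell\}$. Then $\eta_1^2\eta_2^2e^{-Q}\le e^{-\Phi}$, where

$$\Phi=K_1^2+K_2^2-2\rho|k_1k_2|\ge(1-\rho)(K_1^2+K_2^2)+2\rho(K_1K_2-|k_1k_2|).$$

For each $i$, we have $K_i^2\ge L+2\ell(K_i-\ell)$ and $K_1K_2-|k_1k_2|\ge\ell(K_i-|k_i|)$. It follows that

$$\Phi\ge2(1-\rho)L+\ell\,\min\{\rho,\,2(1-\rho)\}\sum_i\big||k_i|-\ell\big| .$$

Integration gives $J^2\le CN^{-2(1-\rho)}/L$.

*Proof of the lower bound.* The term $\bar b$ follows from Sec. III B with $v=1+\tau$. For the other two terms, take $w=L\ge\tau+2$.

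The posterior covariance obeys $P\succeq\Sigma-\Sigma^2/w$, so $\ell^2P_{ii}\ge L-2$. A ripple $A\sin\ell\theta_i$ thus contributes at most $e^2A^2$ to $X$, and two such ripples satisfy Eq. (11).

The Fourier transform of $g_w(x)\sin\ell x$ has modulus

$$\psi(k)=\tfrac12\big|e^{-w(k-\ell)^2/2}-e^{-w(k+\ell)^2/2}\big|.$$

This is at least $1/4$ for $\ell\le|k|\le\ell+1/\ell$, where also $k^2\le L+3$.

*First term.* Hide a ripple in one marginal, and give the other a narrow component:

$$\pi_{\rm ind}=g_w(\theta_1)(1+A\sin\ell\theta_1)\,\frac{g_w(\theta_2)+g_\tau(\theta_2)}2,\qquad \pi_{\rm dep}=\pi_{\rm ind}-A\pi_0\sin\ell\theta_1 .$$

Result 2 applies. The marginals of $\pi_{\rm dep}$ are $g_w$ and $(g_w+g_\tau)/2$, so it belongs to the class. It has

$$|D|=\tfrac12A\,\psi(k_1)\big(e^{-\tau k_2^2/2}-e^{-wk_2^2/2}\big).$$

Consider the region $\ell\le k_1\le\ell+1/\ell$, $|k_2+\rho k_1/(1+\tau)|\le1$, whose area is $2/\ell$. For large $N$ we have $|k_2|\ge1$ there, so the bracket is at least $e^{-\tau k_2^2/2}/2$. Equation (17) gives $Q+\tau k_2^2\le\beta L+C$ on this region. Hence $\Delta^2\ge cN^{-\beta}/\ell$.

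*Second term.* Hide a ripple in each marginal:

$$\pi_{\rm ind}=\pi_0\prod_{i=1}^2(1+A\sin\ell\theta_i),\qquad \pi_{\rm dep}=\pi_0\big(1+A^2\sin\ell\theta_1\sin\ell\theta_2\big).$$

Result 2 applies again. Both marginals of $\pi_{\rm dep}$ equal $g_w$, and $|D|=A^2\psi(k_1)\psi(k_2)$. The square $\ell\le k_1,-k_2\le\ell+1/\ell$ has area $1/L$, and on it $Q\le2(1-\rho)L+6$. Hence $\Delta^2\ge cN^{-2(1-\rho)}/L$.

The threshold is at least the largest of the three bounds, and so at least one third of their sum. ∎

The second term of Eq. (16) dominates the first when

$$|\rho|>\rho_c=1+\tau-\sqrt{\tau(1+\tau)}.\tag{18}$$

The critical value is $1$ for $\tau=0$, is $0.59$ for $\tau=1$, and tends to $1/2$ for broad populations. Above it, the smoothness of the true marginals no longer improves the rate.

For $|\rho|=0.9$, $\tau\ge1$, and no bias, guaranteed detection of an imprint $\Delta$ requires $N\sim\Delta^{-10}$ events, up to logarithms. Known marginals require only $N\sim\Delta^{-2}$. For $\rho=0$, the integrals above give $R[F]=O(\sqrt{L/N})$. The change of exponent therefore needs both the degeneracy and the unknown marginals.

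#### 3. A false positive from hidden ripples

An analysis that fixes its marginals can beat Eq. (16) only by giving up validity. We show this in the setting of Ref. [7], with $w=1$, errors $\sigma$, correlation $\rho>0$, and no bias. The correlation coefficient of the single-event posterior is

$$r=\frac{P_{12}}{P_{11}}=\frac{\rho}{1+\sigma^2(1-\rho^2)}.$$

Take the true population and the recovery model to be

$$\pi^\star=\pi_0(1+\sin\omega\theta_1)(1+\sin\omega\theta_2),\qquad \pi_\lambda=\pi_0(1+\lambda\sin\omega\theta_1\sin\omega\theta_2),$$

with $|\lambda|\le1$. The truth is independent. The model has unit Gaussian marginals for every $\lambda$, and it describes dependence when $\lambda\ne0$.

Let $x=\omega^2P_{11}$. By Eq. (10), $p^\star=p_0(1+u+s)$ and $p_\lambda=p_0(1+\lambda s)$, where

$$u=e^{-x/2}(\sin\omega\mu_1+\sin\omega\mu_2),$$

$$s=\tfrac12\big[e^{-x(1-r)}\cos\omega(\mu_1-\mu_2)-e^{-x(1+r)}\cos\omega(\mu_1+\mu_2)\big].$$

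The term $u$ carries the ripples, and $s$ carries their beat. For $r>1/2$ the beat is damped *less* than the ripples that produce it.

Under $p_0$ we have $\mu\sim\mathcal N(0,I-P)$. The variables $\omega(\mu_1\mp\mu_2)$ are then independent, with variances $v_\mp=2\omega^2(1-P_{11}\pm P_{12})$. Gaussian averages give $\mathbb E_0s=0$ and

$$\mathbb E_0s^2=\tfrac18\big[e^{-2x(1-r)}(1-e^{-v_-})^2+e^{-2x(1+r)}(1-e^{-v_+})^2\big],$$

$$\mathbb E_0u^2=e^{-x}\big[1-e^{-2\omega^2(1-P_{11})}+e^{-v_-/2}-e^{-v_+/2}\big]\le e^{-x}.$$

Consider checking the fit with any statistic $N^{-1/2}\sum_nf(y_n)$ that has unit variance under $p_0$. By the Cauchy–Schwarz inequality, its mean differs between $\pi^\star$ and $\pi_{\lambda=1}$ by at most $\sqrt{Ne^{-x}}$. This includes checks of either marginal.

The score statistic for $\lambda$ is $Z=\sum_ns(y_n)/\sqrt{N\mathbb E_0s^2}$, which has zero mean and unit variance for $\lambda=0$. Note that $u$ is odd in $y$, while $s$ is even with $|s|\le1$. Under the true population, $Z$ therefore has variance at most 2 and mean $\sqrt{N\mathbb E_0s^2}$.

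Choose $x=L$, so that no check of the above form shifts by more than one standard deviation. Then

$$\mathbb E Z\ge(1-e^{-v_-})\,\frac{N^{\,r-1/2}}{\sqrt8}.\tag{19}$$

The configuration $\sigma=0.1$, $\rho=0.9$ of Ref. [7] has $r=0.898$, and $e^{-v_-}$ is negligible. The spurious significance is $2.2$ for $N=100$, $2.9$ for $N=200$, and $5.5$ for $N=1000$.

With $x=L+\ln L$, the misfit of the marginals tends to zero. For $r>1/2$ the mean of $Z$ still diverges, so by Chebyshev's inequality the false-positive probability tends to one. For $r<1/2$, every choice $x\ge L$ gives $\mathbb EZ\le N^{r-1/2}/2\to0$. The transition in this example is thus exactly at $r=1/2$.

## IV. CONCLUSION AND DISCUSSION

We have extended the analysis of Ref. [7] from the correlation coefficient of a Gaussian population to arbitrary dependence in an arbitrary population. There are three conclusions.

(i) For the correlation coefficient, a single-event degeneracy costs less than a factor of $\sqrt2$. For general dependence with unknown marginals and equal errors, it changes the exponent of $N$. Equation (16) gives the optimal rate, including logarithms.

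(ii) The tolerance to wrong marginals found in Ref. [7] does not extend beyond the correlation coefficient. Once the posterior correlation exceeds $1/2$, marginal errors too small to detect can produce an arbitrarily significant false dependence.

(iii) The single test in Eq. (9) guards against statistical fluctuations, waveform biases, and wrong marginals together. It is optimal up to constants in the settings of Results 3 and 4.

These are worst-case statements, and the mimics are tuned to the catalog size. They do not show that any reported GW correlation is spurious. The constants in Eq. (9) are not optimized, and the test is very conservative at present catalog sizes.

We assumed Gaussian likelihoods with source-independent covariances, and no selection effects. The mimics also need room. Those of Result 3 are arbitrarily broad, and those of Result 4 have a width of $\sqrt{\ln N}$ single-event errors, or $2.3$ for $N=200$. Parameters with narrow physical bounds may therefore obey better limits.

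The blind-search rate is established only for equal errors. With a Euclidean tail of loud events, the limiting penalty at each wavevector is instead at most of order $(1-\rho^2)^{-3/4}$. Equation (15) can be evaluated from the error ellipses of a catalog. Comparing its first term with the others shows at which scales a claimed dependence may rest on assumptions about the marginals.
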